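# A short proof of the Frank–Loss criterion for Dirac zero modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank and Loss proved that a vector potential on $\mathbb R^d$ supporting a Dirac zero mode satisfies $\|A\|_{L^d}^2\ge \frac d{d-2}S_d$, and that equality is attained exactly when $d$ is odd. We give a short Euclidean proof under the original hypotheses, including the classification of the extremals. The inequality comes from observing that a certain quadratic polynomial is linear. The parity of $d$ comes from differentiating the equation once at one point.

## 1. The theorem and earlier proofs

Let $d\ge3$, and let $\gamma_1,\dots,\gamma_d$ be Hermitian $N\times N$ matrices with $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}$. The usual choice is $N=2^{[d/2]}$, but the value of $N$ plays no role. Write
$$\hat a=\sum_j a_j\gamma_j\quad(a\in\mathbb R^d),\qquad D=\sum_j\gamma_j\partial_j,\qquad \lambda(x)=1+|x|^2,$$
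and let $S_d=\frac{d(d-2)}4|\mathbb S^d|^{2/d}$ be the sharp Sobolev constant.

A *zero mode* is a pair $(\psi,A)$ with $A\in L^d(\mathbb R^d;\mathbb R^d)$ and $0\ne\psi\in L^p(\mathbb R^d;\mathbb C^N)$ for some $\frac d{d-1}<p<\infty$, such that $\gamma\cdot(-i\nabla-A)\psi=0$ in distributions. In our notation the equation is
$$D\psi=i\hat A\psi. \tag{1}$$
Both (1) and $\|A\|_d$ are invariant under the *symmetries*
$$(\psi,A)\mapsto\Big(c\,\psi\big(\tfrac{x-a}b\big),\ b^{-1}A\big(\tfrac{x-a}b\big)\Big),\qquad a\in\mathbb R^d,\quad b,c>0 .$$

To describe the extremals, call a triple $(w,\phi,J)$ *admissible* if $w\in\mathbb R^d$ and $\phi\in\mathbb C^N$ are unit vectors and $J:w^\perp\to w^\perp$ is a linear map with
$$\widehat{Jy}\,\phi=i\hat y\phi\qquad\text{for all }y\in w^\perp. \tag{2}$$
We extend $J$ linearly by $Jw=0$ and associate with the triple the pair
$$\psi=\lambda^{-d/2}(1+i\hat x\hat w)\phi,\qquad A=d\,\lambda^{-2}\big((1-|x|^2)w+2(w\cdot x)x+2Jx\big). \tag{3}$$

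**Theorem** (Frank–Loss [FL]). *Let $d\ge3$.*

1. *Every zero mode satisfies $\|A\|_d^2\ge\frac d{d-2}S_d$.*
2. *Some zero mode attains equality if and only if $d$ is odd.*
3. *Up to the symmetries, the zero modes attaining equality are exactly the pairs (3) given by admissible triples.*

Parts 1 and 2 are the main theorem of [FL]. Part 3 is their classification in coordinate-free form (see Remark 1). The pairs (3) are the zero modes of Loss and Yau [LY] and Dunne and Min [DM].

### Earlier proofs

Frank and Loss establish a weighted Schrödinger–Lichnerowicz identity by a five-step computation, with weights that are powers of $(|\psi|^2+\varepsilon^2)^{1/2}$. In the equality case they solve the twistor equation, compute $A$ in terms of spinor bilinears, and compare coefficients in two polynomial identities. Reuß [R] extended their method to spin manifolds.

The simplest earlier proof of the inequality that I know is due to Wang and Zhang [WZ], who work on closed spin manifolds. They take a positive first eigenfunction of the conformal Laplacian with weight $|A|^2$ and use it to change the metric conformally. Since this eigenfunction is a priori only in $W^{1,2}$, they introduce a one-parameter family of auxiliary eigenvalue problems and argue by contradiction. Their equality analysis, which also identifies the manifold, uses Killing spinors and Sasaki–Einstein geometry.

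A shortcut suggested in [FL], through a conjectured spinorial Sobolev inequality, is not available. Wang and Zhang disproved that conjecture; see [S] for an account and [BM] for explicit counterexamples.

### What is new

The proof below makes three simplifications.

- **The main identity needs almost no computation.** Lemma 2 replaces both the five-step computation of [FL] and the conformal eigenvalue argument of [WZ]. It follows from the linearity of one polynomial. No spinorial cross term is evaluated, and no weighted integration by parts is performed.
- **Rough weights cause no difficulty.** The vector field in Lemma 2 is never differentiated. The zeros of $\psi$ are handled by the truncation $\max(|\psi|,\varepsilon)$, which produces no error term.
- **Parity and classification come from one derivative.** Differentiating the equation at one point gives (2), hence a complex structure on a hyperplane. We do not have to work out $A$ first.

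Several ingredients are not new. For gradient fields, Lemma 2 is a form of the weighted identity behind Hijazi's inequality [H, HM, FL]; see also [FK]. The function $|\psi|^{(d-2)/(d-1)}$ appears in [CGH] and [FL]. The concluding use of the Hölder and Sobolev inequalities, the reduction to an affine spinor, and relation (2) are in [FL]. Lemma 1(b) is from [FL1]. We prove everything we need from these sources.

## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2$ norm, $2^*=\frac{2d}{d-2}$, and $\dot H^1=\{f\in L^{2^*}:\nabla f\in L^2\}$. The anticommutation relations give $D^2=\Delta$ and, for $a,b\in\mathbb R^d$ and $\zeta\in\mathbb C^N$,
$$\operatorname{Re}\langle\hat a\zeta,\hat b\zeta\rangle=(a\cdot b)|\zeta|^2,\qquad\text{in particular}\quad|\hat a\zeta|=|a||\zeta|. \tag{4}$$

Besides Plancherel's theorem, Liouville's theorem and the chain rule for Sobolev functions, we use two textbook facts about scalar functions.

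- **Sobolev inequality** [LL, Theorem 8.3]. For $u\in\dot H^1$ one has $\|\nabla u\|^2\ge S_d\|u\|_{2^*}^2$. If $0\ne u\ge0$ gives equality, then $u=c(b^2+|x-a|^2)^{-(d-2)/2}$ for some $a\in\mathbb R^d$ and $b,c>0$.
- **Hardy–Littlewood–Sobolev inequality** [LL, Theorem 4.3]. Convolution with $|x|^{1-d}$ is bounded from $L^s$ to $L^r$ when $\frac d{d-1}<r<\infty$ and $\frac1s=\frac1r+\frac1d$.

The first lemma only serves to place $\psi$ in the right spaces.

**Lemma 1.** (a) *If $\chi\in L^{2^*}$ and $D\chi\in L^2$, then $\chi\in\dot H^1$ and $\|\nabla\chi\|=\|D\chi\|$.*

(b) *If $(\psi,A)$ is a zero mode, then $\psi\in L^r$ for all $\frac d{d-1}<r<\infty$, and $\psi\in\dot H^1$.*

*Proof.* Let $G=D\Delta^{-1}$ be convolution with $|\mathbb S^{d-1}|^{-1}|x|^{-d}\hat x$. For $r,s$ as above, $G:L^s\to L^r$ is bounded. The identity $DGf=f$ holds for test functions, hence for all $f\in L^s$. If $\chi\in L^r$ and $D\chi\in L^s$, then $\chi-GD\chi$ is annihilated by $D$. It is thus a harmonic function in $L^r$, so $\chi=GD\chi$.

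(a) Take $r=2^*$ and $s=2$. The operator $\partial_jG$ has Fourier symbol $k_j\hat k/|k|^2$. By Plancherel's theorem and (4), $\|\nabla Gf\|=\|f\|$ for test functions, hence for all $f\in L^2$. Apply this to $f=D\chi$.

(b) Fix $r$. For $M>0$ put
$$E=\{x:|x|\le M,\ |A(x)||\psi(x)|\le M\},\qquad g=G(i1_E\hat A\psi),\qquad T\chi=G(i1_{E^c}\hat A\chi).$$
Then $\psi=GD\psi=g+T\psi$. Also $g\in L^p\cap L^r$, because $1_E\hat A\psi$ is bounded and compactly supported. By Hölder's inequality, the norms of $T$ on $L^p$ and on $L^r$ are at most a constant times $\|1_{E^c}A\|_d$. Both are therefore less than $1$ for large $M$. Hence $\psi=\sum_{k\ge0}T^kg$ in $L^p$, and the series also converges in $L^r$.

Taking $r=2^*$ gives $D\psi=i\hat A\psi\in L^2$, and (a) applies. ∎

## 3. The inequality

**Lemma 2.** *Let $\chi\in\dot H^1(\mathbb R^d;\mathbb C^N)$, and let $h$ be a measurable real vector field with $|h||\chi|\in L^2$. Put*
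$$X_j=\big(\partial_j-(d-1)h_j\big)\chi,\qquad R=\frac1{d-1}\sum_{j<k}\|\gamma_jX_j-\gamma_kX_k\|^2 .$$
*Then*
$$\|(D+\hat h)\chi\|^2=d\int\Big(h\cdot\nabla|\chi|^2-(d-2)|h|^2|\chi|^2\Big)\,dx+R. \tag{5}$$

*Proof.* Consider the polynomial
$$q(t)=\|(D+t\hat h)\chi\|^2-\|(\nabla+th)\chi\|^2,\qquad t\in\mathbb R.$$
Its constant term vanishes by Lemma 1(a), and its quadratic term vanishes by (4). So $q$ is linear, and $q(1-d)=(1-d)\,q(1)$.

The elementary identity $|\sum_jz_j|^2=d\sum_j|z_j|^2-\sum_{j<k}|z_j-z_k|^2$, applied to $z_j=\gamma_jX_j$, gives $q(1-d)=(d-1)(\|X\|^2-R)$. Hence $q(1)=R-\|X\|^2$, that is,
$$\|(D+\hat h)\chi\|^2=\|(\nabla+h)\chi\|^2-\|(\nabla-(d-1)h)\chi\|^2+R .$$
This is (5), since $|(\nabla+th)\chi|^2=|\nabla\chi|^2+t\,h\cdot\nabla|\chi|^2+t^2|h|^2|\chi|^2$. ∎

**Proof of part 1.** Let $(\psi,A)$ be a zero mode and put $u=|\psi|^{\frac{d-2}{d-1}}$. By Lemma 1(b), $\psi\in\dot H^1$ and $u\in L^{2^*}$. For $\varepsilon>0$ set
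$$\rho=\max(|\psi|,\varepsilon)^{\frac1{d-1}},\qquad\chi=\frac\psi\rho,\qquad h=\frac{\nabla\rho}\rho,\qquad u_\varepsilon=\rho^{d-2}-\varepsilon^{\frac{d-2}{d-1}}=\big(u-\varepsilon^{\frac{d-2}{d-1}}\big)_+ .$$

By the chain rule, almost everywhere we have $h=\frac{\nabla|\psi|}{(d-1)|\psi|}$ on $\Omega=\{|\psi|>\varepsilon\}$ and $h=0$ off $\Omega$. Thus $|h||\chi|\le\rho^{-1}|\nabla\psi|$. The product rule gives $(\nabla+h)\chi=\rho^{-1}\nabla\psi$. As $\rho^{-1}$ is bounded, the hypotheses of Lemma 2 hold. We evaluate the two sides of (5).

On the left, $(D+\hat h)\chi=\rho^{-1}D\psi=i\hat A\chi$, whose length is $|A||\chi|\le|A|u$.

On the right, $|\chi|=\rho^{d-2}$ on $\Omega$, so $\nabla|\chi|^2=2(d-2)|\chi|^2h$ almost everywhere there. Hence
$$h\cdot\nabla|\chi|^2-(d-2)|h|^2|\chi|^2=(d-2)\rho^{2(d-2)}|h|^2=\frac{|\nabla u_\varepsilon|^2}{d-2}.$$
Off $\Omega$ all three expressions vanish. Writing $R_\varepsilon\ge0$ for the remainder in (5), we obtain
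$$\frac d{d-2}\|\nabla u_\varepsilon\|^2+R_\varepsilon\le\int|A|^2u^2\,dx\le\|A\|_d^2\,\|u\|_{2^*}^2 ,$$
where the last step is Hölder's inequality.

As $\varepsilon\to0$, we have $u_\varepsilon\to u$ in $L^{2^*}$, while $\nabla u_\varepsilon$ stays bounded in $L^2$. So $u\in\dot H^1$ and, by weak lower semicontinuity,
$$\frac d{d-2}\|\nabla u\|^2+\limsup_{\varepsilon\to0}R_\varepsilon\le\int|A|^2u^2\,dx\le\|A\|_d^2\,\|u\|_{2^*}^2 . \tag{6}$$
Since $\|\nabla u\|^2\ge S_d\|u\|_{2^*}^2>0$, part 1 follows. ∎

## 4. Equality forces $d$ to be odd

We record two formulas, used here and in the next section. First, stereographic projection gives $\int\lambda^{-d}dx=2^{-d}|\mathbb S^d|$, so
$$\|d/\lambda\|_d^2=\frac d{d-2}S_d. \tag{7}$$
Second, for constant $\phi,\xi\in\mathbb C^N$,
$$D\big(\lambda^{-d/2}(\phi+\hat x\xi)\big)=d\,\lambda^{-d/2-1}\big(\lambda\xi-\hat x(\phi+\hat x\xi)\big)=d\,\lambda^{-d/2-1}(\xi-\hat x\phi).$$
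Thus, for $\psi=\lambda^{-d/2}(\phi+\hat x\xi)$ and $A=(d/\lambda)\,n$ with $n$ a real vector field, equation (1) is equivalent to
$$\xi-\hat x\phi=i\,\hat n(x)\,(\phi+\hat x\xi). \tag{8}$$

Now let $(\psi,A)$ be a zero mode attaining equality. By (6), $R_\varepsilon\to0$, and equality holds in both the Sobolev and the Hölder inequality. After applying a symmetry we therefore have $|\psi|=\lambda^{-(d-1)/2}$, and $|A|$ is a constant multiple of $1/\lambda$. By (7), $A=(d/\lambda)\,n$ with $|n|=1$.

**The spinor $\Phi=\lambda^{d/2}\psi$ is affine.** On any fixed ball and for all small $\varepsilon$ we have $\rho=\lambda^{-1/2}$, so that
$$X_j=\rho^{d-1}\partial_j(\rho^{-d}\psi)=\lambda^{-(d-1)/2}\partial_j\Phi$$
is independent of $\varepsilon$. Since $R_\varepsilon\to0$, the spinors $\gamma_j\partial_j\Phi$, $j=1,\dots,d$, all equal one field $\xi\in L^2_{\rm loc}$.

In the sense of distributions, $\partial_j\Phi=\gamma_j\xi$ gives $\Delta\Phi=D\xi$, while $D\Phi=d\,\xi$ gives $\Delta\Phi=d\,D\xi$. Hence $\Phi$ is harmonic. As $|\Phi|=\lambda^{1/2}$, it is affine by Liouville's theorem. So $\xi$ is constant, $\Phi=\phi+\hat x\xi$ with $|\phi|=1$, and (8) holds almost everywhere.

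**One derivative at the origin.** By (4) and (8),
$$\lambda\,n_j=\operatorname{Re}\langle i\gamma_j\Phi,\ \xi-\hat x\phi\rangle .$$
So $n$ is smooth after modification on a null set, and (8) holds everywhere. Put $w=n(0)$. At $x=0$, equation (8) reads $\xi=i\hat w\phi$.

For $y\in w^\perp$ put $Jy=\frac12(y\cdot\nabla)n(0)$. This vector lies in $w^\perp$ because $|n|=1$. Differentiating (8) at $0$ in the direction $y$, and using $\hat w\hat y\hat w=-\hat y$, we get
$$-\hat y\phi=2i\,\widehat{Jy}\,\phi+i\hat w\hat y\xi=2i\,\widehat{Jy}\,\phi+\hat y\phi .$$
This is (2), so $(w,\phi,J)$ is admissible.

Applying (2) twice gives $\widehat{J^2y}\,\phi=-\hat y\phi$. By (4), $J^2=-1$ on $w^\perp$. Taking determinants on this real space of dimension $d-1$ shows that **$d$ is odd**.

Since $\xi=i\hat w\phi$, we have also shown that $\psi$ is the spinor in (3).

## 5. The extremals

**Admissible triples exist when $d$ is odd.** The matrices $\gamma_{2k}\gamma_{2k+1}$, $1\le k\le\frac{d-1}2$, commute and square to $-1$. Let $\phi$ be a common unit eigenvector, with eigenvalues $i\sigma_k$, where $\sigma_k=\pm1$. Then $\gamma_{2k+1}\phi=i\sigma_k\gamma_{2k}\phi$. Hence (2) holds with
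$$w=e_1,\qquad Je_{2k}=\sigma_ke_{2k+1},\qquad Je_{2k+1}=-\sigma_ke_{2k}.$$

**Every admissible triple gives an extremal zero mode.** The spinor $\psi$ in (3) is smooth, nonzero and $O(|x|^{1-d})$. It thus lies in $L^p$ for all $p>\frac d{d-1}$. Write $A=d\lambda^{-2}m$ and $\Phi=(1+i\hat x\hat w)\phi$. By (7), and by (8) with $\xi=i\hat w\phi$ and $n=m/\lambda$, it suffices to show that
$$|m|=\lambda\qquad\text{and}\qquad\hat m\Phi=\lambda(\hat w+i\hat x)\phi. \tag{9}$$

Let $x=tw+y$ with $y\perp w$. By (2) and (4), the vector $Jx=Jy\in w^\perp$ has length $|y|$ and is orthogonal to $y$. So $m=(\lambda-2|y|^2)w+2ty+2Jy$ is an orthogonal sum, and
$$|m|^2=(\lambda-2|y|^2)^2+4(1+t^2)|y|^2=\lambda^2.$$

Next, the rule $\hat a\hat b\hat a=2(a\cdot b)\hat a-|a|^2\hat b$ gives
$$\hat m=\hat w+\hat x\hat w\hat x+2\widehat{Jy},\qquad 2\hat y=\hat x-\hat w\hat x\hat w .$$
Since $Jy$ is orthogonal to $x$ and to $w$, the matrix $\widehat{Jy}$ commutes with $\hat x\hat w$. Using (2), we find
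$$\begin{aligned}
2\widehat{Jy}\,\Phi=i(1+i\hat x\hat w)(\hat x-\hat w\hat x\hat w)\phi&=\big(|x|^2\hat w+i\hat x-\hat x\hat w\hat x-i\hat w\hat x\hat w\big)\phi,\\
(\hat w+\hat x\hat w\hat x)\Phi&=\big(\hat w+i|x|^2\hat x+\hat x\hat w\hat x+i\hat w\hat x\hat w\big)\phi .
\end{aligned}$$
Adding the two lines proves (9).

Together with Section 4, this proves part 2. For part 3, Section 4 shows that, after a symmetry, the spinor of any extremal is the one in (3) for some admissible triple, and that it vanishes nowhere. By (4), such a spinor solves (1) for at most one real $A$. The potential is therefore the one in (3). The theorem is proved. ∎

## 6. Remarks

These remarks are not used in the proof.

**Remark 1 (coordinates).** Given an admissible triple, choose an orthonormal basis with $f_1=w$ and $f_{2k+1}=Jf_{2k}$. In this basis $J$ is the matrix $\Sigma$ of [FL], and (2) is their vacuum condition $(\hat f_{2k}+i\hat f_{2k+1})\phi=0$. If $N=2^{(d-1)/2}$, the product $\hat f_1\cdots\hat f_d$ is a scalar. Since $\hat f_{2k}\hat f_{2k+1}\phi=i\phi$, it follows that $\hat w\phi=s\phi$ with $s=\pm1$. Thus $\psi=\lambda^{-d/2}(1+is\hat x)\phi$, which is the form given in [FL].

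**Remark 2 (matrix potentials).** The proof of part 1 uses only that the matrix $i\hat A$ has operator norm $|A|$. It therefore applies unchanged to $D\psi=V\psi$ for any matrix potential $V\in L^d$, with $|A|$ replaced by the operator norm of $V$.

**Remark 3 (manifolds).** On a closed spin manifold with scalar curvature $\kappa$, the Schrödinger–Lichnerowicz formula gives $q(0)=\frac14\int\kappa|\chi|^2$ in the proof of Lemma 2. Then $q$ is affine, so $(d-1)q(1)+q(1-d)=d\,q(0)$. The right side of (5) gains the term $\frac d{4(d-1)}\int\kappa|\chi|^2$. For a zero mode with $\psi\in H^1$, Section 3 now gives
$$\frac d{4(d-1)}\int\Big(\frac{4(d-1)}{d-2}|\nabla u|^2+\kappa u^2\Big)\le\|A\|_d^2\,\|u\|_{2^*}^2 .$$
Hence $\|A\|_d^2\ge\frac d{4(d-1)}Y$, where $Y$ is the Yamabe constant. This is the inequality of [R, WZ], obtained without changing the metric.
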